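\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{\mathbf q}\newcommand{\bk}{\mathbf k}
\newcommand{\bP}{\mathbf P}\newcommand{\bl}{\mathbf l}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}\newcommand{\bL}{\mathbf L}
\newcommand{\qi}{\mathsf i}\newcommand{\qj}{\mathsf j}\newcommand{\qk}{\mathsf k}
\newcommand{\zb}{\bar z}

\begin{document}

\title{Zeros of the two-photon amplitude and diffractive dominance\\
in exclusive dilepton production in proton-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically where the photon-pomeron mechanism of
$pp\to p\,l^+l^-p$ exceeds photon-photon fusion. The regions found so far
depend on the model of the diffractive amplitude. We show that this is
unavoidable when only the leptons are measured: at leading logarithmic
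accuracy the ratio of the two contributions has a sharp upper bound, given in
closed form. Tagging one proton removes the bound. The high-energy Born
amplitude of photon-photon fusion then vanishes, for all spins, on a set which
we find completely, with arbitrary photon virtualities and with Pauli form
factors. For massive leptons the zeros are the mirror-symmetric configurations.
For massless leptons they are the real eigenvectors of an explicit $3\times3$
matrix and exist for all proton momenta. The mirror zeros survive proton
dissociation and are protected by a selection rule. We bound the background
left by absorption and calculate the size of the region where diffraction
dominates by any prescribed factor. In a solvable model with LHC-strength
absorption, the ratio at the mirror zeros is two to three orders of magnitude
above the bound for lepton cuts.
\end{abstract}

\maketitle

\section{Introduction}

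Exclusive lepton pairs from photon-photon fusion were proposed long ago as a
luminosity monitor \cite{BGMS,KMOR}. The same final state is reached through
timelike Compton scattering, $\gamma p\to\gamma^*p$, which at high energy is
diffractive \cite{BDP,SSS}. This mechanism is a background to the monitor and
a probe of the proton at small $x$. Can it be separated from the much larger
QED process?

Kubasiak and Szczurek \cite{KS} compared the two mechanisms in four-body
kinematics, using a $k_\perp$-factorization model, Dirac form factors and no
absorption. They found numerically that diffraction takes over when the
transverse momentum of the pair exceeds about 1~GeV. Pire, Szymanowski and
Wagner \cite{PSW} obtained 1.9~pb for the Compton process against 2.9~pb for
QED after angular cuts. In their calculation the Compton process dominates at
the highest photon energies, with a strong factorization-scale dependence. A
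later study of $p$Pb collisions found the QED process dominant \cite{XG}. In
all these works the outcome depends on the size of a poorly known amplitude.
Moreover, large pair transverse momenta are populated by photon-photon events
with proton dissociation \cite{CMS}. The established alternative is to measure
the charge-odd interference \cite{BHP,BDP}, possibly with linearly polarized
photons \cite{GPW}, on top of the full QED rate.

Here we find regions of diffractive dominance whose existence and position do
not depend on the diffractive model. They surround zeros of the QED amplitude.

Several known facts lie close to our argument. The Breit-Wheeler cross section
for two real photons \cite{BW} vanishes at $90^\circ$ when both polarizations
are normal to the scattering plane. This polarization dependence underlies the
$\cos4\phi$ modulation in heavy-ion collisions \cite{LZZ}, and it is the
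real-photon limit of our zeros. Symmetric pairs are a classical tool in
photoproduction \cite{Krass}. Planar zeros are known in radiative and
five-parton processes \cite{HS,HL}. Reflection selection rules go back to Bohr
\cite{Bohr} and have been applied to central meson production \cite{LLNRS}.
The suppression of absorption by the $J_z=0$ rule was explained in
\cite{KMOR}. Our starting point is the standard high-energy amplitude, the
Abelian part of that of \cite{CCH}. To our knowledge the classification of its
zeros, the bounds below, and their use to isolate diffraction are new.

In Sec.~II we derive both amplitudes and the bound for untagged protons. In
Sec.~III we find the zeros, include absorption and describe the region of
diffractive dominance. Section~IV contains the conclusions and the limitations.
The inclusive processes also studied in \cite{KS} are not considered.

\section{Exclusive production with untagged protons}

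\subsection{Formalism}

Consider $p(p_a)+p(p_b)\to p(p_1)+p(p_2)+l^-(k_1)+l^+(k_2)$. Let
$q_1=p_a-p_1$, $q_2=p_b-p_2$ and $P=q_1+q_2$. The pair mass is $M$, the lepton
mass is $m$, and $\beta^2=1-4m^2/M^2>0$. Bold letters denote transverse
vectors, except for the unit three-vector $\bn$ below. We put
$M_t^2=M^2+\bP^2$ and $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$.

Unless stated otherwise we work in the high-energy limit,
\begin{equation}
q_1=x_1p_a+q_{1\perp},\qquad q_2=x_2p_b+q_{2\perp},\qquad
x_i\ll1,\qquad |\bq_i|\gg x_im_p .
\end{equation}
For central pairs of a few GeV at the LHC, $x_i$ is a few times $10^{-4}$.
No expansion in $|\bq_i|/M$ or $m/M$ is implied.

With $z=k_1\cdot p_b/P\cdot p_b$ and $\zb=1-z$ we write
\begin{equation}
\bk_1=z\bP+\bl,\qquad \bk_2=\zb\bP-\bl,\qquad \bl^2+m^2=z\zb M^2 .
\end{equation}
Equivalently,
\begin{equation}
z=\tfrac12(1+\beta\cos\theta),\qquad
\bl=\tfrac12\beta M\sin\theta\,(\cos\phi,\sin\phi).
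\label{angles}
\end{equation}
The angles give the direction $\bn$ of $l^-$ in the pair rest frame, with the
third axis opposite to $p_b$. We take $0<z<1$.

The electromagnetic vertices are $2ep_a^\mu J_1$ and $2ep_b^\nu J_2$, where
\begin{equation}
J_i=F_1\pm\frac{iF_2}{2m_p}\,(\sigma_yq_{ix}-\sigma_xq_{iy})
\end{equation}
acts on the spin of proton $i$, and $F_2(0)=\kappa=1.79$. Its spin-averaged
square is $F(\bq^2)=F_1^2+\bq^2F_2^2/4m_p^2$. The quantity of interest is
\begin{equation}
\rho=\overline{|{\cal M}_D|^2}\big/\,\overline{|{\cal M}_{\gamma\gamma}|^2},
\end{equation}
where $D$ is the sum of the photon-pomeron and pomeron-photon terms. The
interference is odd under $k_1\leftrightarrow k_2$ and drops out of any
charge-symmetric selection.

\subsection{Photon-photon fusion}

A hat denotes contraction with $\gamma$ matrices. The Born amplitude is
${\cal M}_{\gamma\gamma}=4e^4J_1J_2\,T/(\bq_1^2\bq_2^2)$, with
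\begin{equation}
T=\bar u(k_1)\left[
\frac{\hat p_a(\hat k_1-\hat q_1+m)\hat p_b}{(k_1-q_1)^2-m^2}
+\frac{\hat p_b(\hat q_1-\hat k_2+m)\hat p_a}{(q_1-k_2)^2-m^2}\right]v(k_2).
\end{equation}
Since $\hat p_a^2=\hat p_b^2=0$, only transverse momenta survive in the
numerators. Define two splittings of $\bq_1$,
\begin{equation}
(\mathbf a,\mathbf b)=(\bk_1,\bq_1-\bk_1),\qquad
(\mathbf a',\mathbf b')=(\bq_1-\bk_2,\bk_2).
\end{equation}
The denominators are $-D/z$ and $-D'/\zb$, where
$D=\zb\mathbf a^2+z\mathbf b^2+m^2$ and $D'$ is its primed counterpart. The
Dirac equations allow the replacements
\begin{equation}
zx_1\,\bar u\hat p_a\to-\bar u(\hat k_{1\perp}-m),\qquad
\zb x_1\,\hat p_av\to-(\hat k_{2\perp}+m)v,
\label{dirac}
\end{equation}
because the omitted terms contain $\hat p_b$ twice. Moving $\hat p_b$ to the
right gives
\begin{equation}
T=-\frac1{x_1}\,\bar u\,\Delta\,\hat p_b\,v,\qquad \Delta=G-G',\qquad
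G=\frac{(\hat a-m)(\hat b-m)}{D}.
\label{T}
\end{equation}

The matrices $\qi=-\gamma^1$, $\qj=-\gamma^2$ and $\qk=\gamma^1\gamma^2$
multiply as quaternion units, and $\hat a=a_x\qi+a_y\qj$. Thus $\Delta$ is a
real quaternion. For any such quaternion $X$, with Dirac conjugate $\bar X$,
one has $X\hat p_b\bar X=|X|^2\hat p_b$. Hence
\begin{equation}
\sum|\bar uX\hat p_bv|^2=8(k_1\cdot p_b)(k_2\cdot p_b)|X|^2
=2z\zb x_1^2s^2|X|^2 .
\end{equation}
For complex coefficients the same trace gives the sum of the four squared
moduli. We obtain
\begin{equation}
\overline{|{\cal M}_{\gamma\gamma}|^2}
=32z\zb\,s^2e^8\,\frac{F(\bq_1^2)F(\bq_2^2)}{\bq_1^4\bq_2^4}\,|\Delta|^2 .
\label{gg}
\end{equation}

Two other forms of $G$ will be needed. First put $\mathbf a=z\bq_1+\bL$ and
multiply out. Then $D=\bL^2+z\zb\bq_1^2+m^2$ and
\begin{equation}
G=1+\frac{H(\bL)-2z\zb\bq_1^2}{D},\qquad
H(\bL)=(z-\zb)\,\bL\cdot\bq_1+(\bL\times\bq_1)\,\qk-m\hat q_{1\perp}.
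\label{GH}
\end{equation}
Here $\bL=\bl+z\bq_2$ for $G$, and $\bL'=\bl-\zb\bq_2$ for $G'$. In
particular
\begin{equation}
D-D'=2\,\bl\cdot\bq_2+(z-\zb)\bq_2^2 .
\label{DD}
\end{equation}

Second, let $\omega=\sqrt{\zb/z}\,[1-\hat q_{1\perp}(\hat b+m)^{-1}]$. Then
$1+|\omega|^2=D/[z(\mathbf b^2+m^2)]$ and
\begin{equation}
\sqrt{z\zb}\;G=\frac{\omega}{1+|\omega|^2}.
\label{stereo}
\end{equation}
The right-hand side is the equatorial projection of the stereographic image of
$\omega$ on a sphere of unit diameter. A projected chord is no longer than the
chord, whose length is
$|\omega-\omega'|/\sqrt{(1+|\omega|^2)(1+|\omega'|^2)}$. Using
$\mathbf b'-\mathbf b=\bq_2$ we get
\begin{equation}
|\Delta|^2\le\frac{\bq_1^2\bq_2^2}{DD'} .
\label{chord}
\end{equation}

\subsection{Photon-pomeron subprocesses}

Every mechanism in which the pair comes from one timelike photon has an
amplitude ${\cal M}_D=(2se^2/M^2)\,\bar u\hat{\cal E}v$. The vector ${\cal E}$
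is orthogonal to $P$ and independent of $\bn$. In the pair rest frame
\begin{equation}
\overline{|{\cal M}_D|^2}=\frac{8s^2e^4}{M^2}
\left(|{\cal E}|^2-\beta^2|\bn\cdot{\cal E}|^2\right),
\label{D}
\end{equation}
with a proton spin average understood. For $m\neq0$ this has no zeros unless
${\cal E}=0$.

Where an explicit form is needed we assume helicity conservation in the
Compton subprocess, as in \cite{KS}:
\begin{equation}
{\cal E}=J_1\,{\cal A}(W_2,M,\bq_2^2)\,\frac{\epsilon(\bq_1)}{\bq_1^2}
+(1\leftrightarrow2),\qquad
\sigma'\equiv\frac{d\sigma(\gamma p\to\gamma^*p)}{dt}=\frac{|{\cal A}|^2}{16\pi}.
\label{E}
\end{equation}
Here $W_2^2=x_1s$, and $\epsilon(\bq_1)$ has transverse part $\bq_1$ and is
orthogonal to $P$ and $p_b$. The function ${\cal A}$ is arbitrary. Inserting
$1=(\hat p_a\hat p_b+\hat p_b\hat p_a)/s$ and using (\ref{dirac}) gives
\begin{equation}
\bar u\,\hat\epsilon(\bq_1)\,v=\frac{\bar u\,H(\bl)\,\hat p_b\,v}{z\zb x_1s}.
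\label{epsH}
\end{equation}

\subsection{Results}

Let us integrate over the proton momenta at fixed lepton momenta, with
$\bP\ne0$. The leading terms, proportional to $\ln(1/x_i^2)$, come from
$\bq_1\to0$ and from $\bq_2\to0$. Absorption does not change these terms.

For $\bq_1\to0$ we have $\bL\to\bk_1$ and $\bL'\to-\bk_2$. Put
$d_i=\bk_i^2+m^2$ and use the identity
\[
\left(\frac{\bk_1}{d_1}+\frac{\bk_2}{d_2}\right)^2
+m^2\left(\frac1{d_1}-\frac1{d_2}\right)^2=\frac{\bP^2}{d_1d_2}.
\]
Averaging (\ref{GH}) over the direction of $\bq_1$ gives
\begin{equation}
\langle|\Delta|^2\rangle=\bq_1^2\left[(z^2+\zb^2)\frac{\bP^2}{d_1d_2}
+2z\zb m^2\left(\frac1{d_1}-\frac1{d_2}\right)^2\right].
\end{equation}
The same average turns the bracket in (\ref{D}) into
$|{\cal A}|^2(z^2+\zb^2+2m^2/M^2)/\bq_1^2$. The ratio of the two
contributions is therefore at most
\begin{equation}
\frac{|{\cal A}|^2\,\bP^2}{4e^4M^2F(\bP^2)}\;\frac{d_1d_2}{z\zb}
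\left[1+\frac{2m^2}{(z^2+\zb^2)M^2}\right].
\end{equation}
Since $d_1/z+d_2/\zb=M_t^2$, we have $d_1d_2/z\zb\le M_t^4/4$. Also
$z^2+\zb^2\ge\frac12$. The region $\bq_2\to0$ follows by exchanging the beams.

\emph{At leading order in $\ln(1/x_i)$, and at fixed $M$, $|\bP|$ and pair
rapidity, every selection on the leptons alone obeys}
\begin{equation}
\frac{\sigma_D}{\sigma_{\gamma\gamma}}\le R\equiv
\frac{\bP^2M_t^4}{16\pi\alpha^2M^2}\left(1+\frac{4m^2}{M^2}\right)
\frac{\sigma'(\bP^2)}{F(\bP^2)} .
\label{ceiling}
\end{equation}
Here $\sigma'$ is the larger of its values at the two photon-proton energies.
The bound is sharp. At zero pair rapidity it is attained for $z=\frac12$ and
$\bk_1^2=\bk_2^2$.

Thus lepton cuts of the kind used in \cite{KS,PSW} can give diffractive
dominance, at this accuracy, only if $\sigma'$ is large enough to make $R>1$.

\section{Exclusive production with a tagged proton}

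\subsection{Zeros of the photon-photon amplitude}

Measuring the leptons and one proton fixes both $\bq_1$ and $\bq_2$, which we
take to be nonzero. By (\ref{gg}), all spin amplitudes vanish together exactly
when $\Delta=0$.

We call a configuration \emph{mirror symmetric} if both outgoing protons lie
in one plane with the beams and the leptons are reflections of each other in
that plane. We choose it as the $xz$ plane. Equivalently,
\begin{equation}
\bq_1\times\bq_2=0,\qquad z=\tfrac12,\qquad \bl\cdot\bq_2=0 .
\label{mirror}
\end{equation}
In the laboratory, the leptons have equal rapidities and equal transverse
momenta, and the tagged proton is collinear with $\bP$ in the transverse plane.

\subsubsection{Massive leptons}

\emph{For $m\ne0$ the amplitude vanishes if and only if the configuration is
mirror symmetric.}

By (\ref{GH}), the $\qi$ and $\qj$ part of $\Delta$ is
$-m\hat q_{1\perp}(1/D-1/D')$. It vanishes only for $D=D'$. In that case
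\begin{equation}
\Delta=\frac{(z-\zb)\,\bq_1\cdot\bq_2+(\bq_2\times\bq_1)\,\qk}{D}.
\end{equation}
This is zero only if the $\bq_i$ are collinear and $z=\frac12$.
Equation~(\ref{DD}) then reduces $D=D'$ to $\bl\cdot\bq_2=0$. The same
formulas give the converse, also for $m=0$.

\subsubsection{Massless leptons}

\emph{For $m=0$ the amplitude vanishes if and only if $\bn$ is a real
eigenvector of}
\begin{equation}
\mathsf A=\begin{pmatrix}
\bP^2&-2\,\bq_1\times\bq_2&-2Mq_{2x}\\
2\,\bq_1\times\bq_2&\bP^2&-2Mq_{2y}\\
-2Mq_{1x}&-2Mq_{1y}&M^2
\end{pmatrix}.
\label{matrix}
\end{equation}
\emph{For all proton momenta and every $M$ there are between one and three
such axes.}

In this paragraph we represent transverse vectors by complex numbers and
identify $\qk$ with $i$. Then $\hat a\hat b=-ab^*$ and
$\omega=-\sqrt{\zb/z}\,a/b$. The function (\ref{stereo}) preserves the phase
of $\omega$, and it is two-to-one in $|\omega|$. It takes equal values at
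$\omega$ and $\omega'$ only if $\omega=\omega'$ or $\omega\omega'^*=1$, where
$0$ is paired with $\infty$. The first case is excluded because
$ab'-a'b=q_1q_2\ne0$. The second is $Z=0$, with
\begin{align}
Z&=\zb\,aa'^*-z\,bb'^*\nonumber\\
&=z\zb\left[(z-\zb)(\bP^2-M^2)+4\,\bP\cdot\bl+2i\,\bq_1\times\bq_2\right]
-\zb\,lq_2^*-z\,q_2l^* .
\end{align}
Let $\mathbf e=(\cos\phi,\sin\phi)$, and let $\mathbf e_\theta$ and
$\mathbf e_\phi$ be the unit vectors tangent to the sphere at $\bn$.
Substituting (\ref{angles}) gives
\begin{align}
\frac{4\,{\rm Re}\,Z}{\sin\theta}
&=(\bP^2-M^2)\sin\theta\cos\theta
+2M\left(\sin^2\!\theta\;\bq_1-\cos^2\!\theta\;\bq_2\right)\cdot\mathbf e
=\mathbf e_\theta\cdot\mathsf A\bn,\nonumber\\
\frac{4\,{\rm Im}\,Z}{\sin\theta}
&=2\sin\theta\;\bq_1\times\bq_2-2M\cos\theta\;\bq_2\cdot\mathbf e_\phi
=\mathbf e_\phi\cdot\mathsf A\bn .
\end{align}
Hence $Z=0$ means that $\mathsf A\bn$ is parallel to $\bn$.

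A real $3\times3$ matrix has a real eigenvector, and it is not the third axis
because $\bq_2\neq0$. A two-dimensional eigenspace would require
$\mathsf A-\mu$ to have rank at most one for some real $\mu$. Its upper
$2\times2$ block would then have to vanish, and the remaining row and column
would make the rank two. This proves the statement.

\subsubsection{Finite energy and proton dissociation}

The mirror zero is not an artifact of the high-energy limit. Write
$k_{1,2}=P/2\pm\ell$, with the four-vector $\ell$ along $y$, and put
$\delta=(q_2-q_1)/2$. Let $\epsilon_1$ and $\epsilon_2$ be any polarization
vectors with no $y$ component. The two lepton denominators
$(\ell\pm\delta)^2-m^2$ are equal, and the numerators add up to
\begin{equation}
2(\epsilon_1\cdot\epsilon_2)(m-\hat\ell)
+\hat\epsilon_1\hat\delta\hat\epsilon_2-\hat\epsilon_2\hat\delta\hat\epsilon_1 .
\end{equation}
The last two terms form an antisymmetric product of three in-plane $\gamma$
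matrices, which is proportional to $\hat\ell\gamma_5$. The Dirac equations give
$\bar u\hat\ell v=m\bar uv$ and $\bar u\hat\ell\gamma_5v=0$. So the amplitude
vanishes for arbitrary energies, virtualities and lepton mass.

The unpolarized hadronic tensor, elastic or inelastic, is
\[
W_1\left(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\right)
+W_2\,\frac{\tilde p^\mu\tilde p^\nu}{m_p^2},\qquad
\tilde p=p-q\,\frac{p\cdot q}{q^2}.
\]
The vector $\tilde p$ lies in the plane. The $W_2W_2$ term, which dominates at
high energy, therefore vanishes identically. For intact protons the remainder
is of order $x_i^2G_M^2/F$ relative to the generic rate, where $G_M=F_1+F_2$.
The zero also removes the leading Born background in which the untagged proton
dissociates.

\subsection{Absorption corrections}

\subsubsection{Selection rule}

Consider all graphs in which an even number of photons is attached to the
produced lepton line. They may contain arbitrary strong interactions and
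virtual QED corrections. Their sum is invariant under charge conjugation $C$ of
the leptons alone, and under reflection in the $xz$ plane. In a mirror
configuration the product of these operations leaves all momenta fixed.

The reflection is parity times a rotation by $\pi$ about $y$. On the pair, $CP$
exchanges the two spins and gives $(-1)^{S+1}$, where $S$ is the total spin.
The rotation gives $(-1)^{S_y}$. With proton spins quantized along $y$, the
protons contribute $(-1)^N$, where $N$ is the number of spin flips.

\emph{To all orders, the $C$-even amplitude in a mirror configuration vanishes
unless}
\begin{equation}
(-1)^{S+1+S_y}=(-1)^N .
\label{rule}
\end{equation}
For $N=0$ only the state $S=1$, $S_y=0$ is allowed. It has equal lepton
helicities and is not produced for $m=0$. So the zero is exact for massless
leptons and spin-independent proton couplings, whatever the absorption. A
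single photon is $C$-odd and obeys the opposite rule. Indeed, (\ref{D}) is
\emph{maximal} in the mirror directions when ${\cal E}$ lies in the plane.

\subsubsection{Bound on the remaining background}

Lepton mass and Pauli couplings, combined with rescattering, partly fill the
zero. For both mechanisms we use the usual single-channel prescription
\cite{KMOR,HKR},
\begin{equation}
{\cal M}^{\rm abs}(\bq_1,\bq_2)={\cal M}(\bq_1,\bq_2)
-\int d^2k\;w(|\bk|)\,{\cal M}(\bu,\bv),\qquad \bu=\bq_1+\bk,\quad \bv=\bq_2-\bk .
\label{abs}
\end{equation}
The kernel $w$ is proportional to the elastic $pp$ amplitude. We assume only
that it is bounded and that $\Gamma_0=\int d^2k\,|w|$ is finite. It may be
complex. For the form factors we assume $F\le1$ and $|F_2|\le\kappa$, and we
put $\chi=\kappa/2m_p$.

In a mirror configuration write $\bP=(P_x,0)\ne0$ and $\bl=(0,l)$, with
$l=\beta M/2$. Inside the integral $v_y=-u_y$, and the denominators are
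$D_0\mp lu_y$, with $D_0=(M^2+\bu^2+\bv^2)/4$. Equation~(\ref{GH}) gives
\begin{equation}
\Delta(\bu,\bv)=\frac{u_y}{DD'}\left[(P_xD_0-2l^2u_x)\,\qk-l\bu^2
-2lm\,(u_x\qi+u_y\qj)\right].
\label{loop}
\end{equation}
Only the $\qj$ component is even in $u_y$. The integral retains this component
times the even part of $J_1J_2$, and the other components times the odd part.

We use four inequalities.
\begin{itemize}
\item The even and odd parts of $J_1J_2$ have spin-averaged norms at most $1$
and $\sqrt2\,\chi|u_y|$, respectively.
\item $16DD'\ge(M^2+2u_y^2)^2-4M^2u_y^2\ge M^4$.
\item By (\ref{chord}), $|\Delta|\le4|\bu||\bv|/M^2$. By (\ref{loop}), its
$\qj$ component is at most $16mu_y^2/M^3$ in modulus.
\item $|u_y|\le|\bu||\bv|/|\bP|$, because $|\bu\times\bv|=|\bP||u_y|$.
\end{itemize}
The two contributions are orthogonal, and the Born term is zero. Therefore
\begin{equation}
\overline{|{\cal M}^{\rm abs}_{\gamma\gamma}|^2}\le
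\frac{128\,s^2e^8\,\Gamma_0^2}{M^4\bP^2}
\left(2\chi^2+\frac{16m^2}{M^2\bP^2}\right).
\label{floor}
\end{equation}

This bound has no photon pole. The signal (\ref{E}) keeps its pole
$1/|\bq_1|$, and for bounded ${\cal A}$ its absorptive correction stays finite
as $\bq_1\to0$. \emph{With absorption, Pauli form factors and lepton mass all
included, mirror configurations therefore satisfy}
\begin{equation}
\rho\ge\frac{1}{\bq_1^2}\;
\frac{M^2\bP^2\,\sigma'(\bP^2)}
{16\pi\alpha^2\,\Gamma_0^2\,\left[2\chi^2+16m^2/(M^2\bP^2)\right]}
\,\left[1+O(|\bq_1|)\right]
\label{lower}
\end{equation}
\emph{as $\bq_1\to0$ at fixed $\bP$.} For any nonzero $\sigma'$ the ratio
grows at least as $1/\bq_1^2$ throughout the range $|\bq_1|\gg x_1m_p$.

\subsubsection{Noncollinear protons}

For $m=0$, Dirac couplings and real $w$, absorption displaces the other zeros
but cannot remove them all. The amplitude is then proportional to the complex
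function
\[
\Phi(\theta,\phi)=\sqrt{z\zb}\int d^2u\,K(\bu)\,\Delta(\bu,\bP-\bu).
\]
Here $K$ is real and includes the Born term as a delta function. It is
integrable once the terms $x_i^2m_p^2$ are kept in the photon propagators.
By (\ref{stereo}), $\sqrt{z\zb}\,|\Delta|\le1$, so limits can be taken under
the integral, uniformly in $\phi$. From (\ref{T}), in complex notation,
\begin{equation}
\Phi\to-c\,e^{-i\phi}\quad(\theta\to0),\qquad
\Phi\to-c^*e^{i\phi}\quad(\theta\to\pi),\qquad
c=\int d^2u\,\frac{K(\bu)\,Mu}{M^2+\bu^2}.
\end{equation}
If $c\ne0$, the winding numbers at the two ends are $-1$ and $+1$, so $\Phi$
has a zero in between. If $c=0$, it vanishes at the ends.

\subsection{Results}

\subsubsection{Size of the diffractive region}

We begin at Born level with collinear protons, $\bq_i=(q_{ix},0)$. Put
$\Sigma=M^2+\bq_1^2+\bq_2^2$ and expand (\ref{GH}) around the mirror
directions. To first order, $z-\zb=\beta n_z$, $l_x=\beta Mn_x/2$ and
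$D=D'=\Sigma/4$ at the zero. Using (\ref{DD}) we find
\begin{equation}
\Delta=\frac{4\beta q_{1x}q_{2x}}{\Sigma^2}
\left[\left(M_t^2n_z+2Mq_{1x}n_x\right)
-\frac{4}{q_{1x}}\left(Mn_x+q_{2x}n_z\right)H(\bl)\right]+O(n_x^2+n_z^2).
\label{linear}
\end{equation}
The quaternion $H(\bl)$ is orthogonal to $1$ and has norm $M|\bq_1|/2$. The two
orthonormal components of the bracket are thus linear forms in $(n_x,n_z)$,
with determinant of modulus $2M^2\Sigma$.

Combining this with (\ref{gg}) and (\ref{D}), \emph{the region $\rho>\lambda$
contains two asymptotically elliptic neighbourhoods of the mirror directions,
of total solid angle}
\begin{equation}
\Omega_\lambda\simeq\frac{\pi r}{\lambda},\qquad
r=\frac{\left(|{\cal E}|^2-\beta^2|{\cal E}_y|^2\right)\bq_1^2\bq_2^2\,\Sigma^3}
{16e^4\beta^2M^4F(\bq_1^2)F(\bq_2^2)},\qquad\lambda\to\infty .
\label{area}
\end{equation}
No model for ${\cal E}$ has been used. Its normalization changes only the size
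of the region.

For $m=0$ and $|\bq_i|\ll|\bl|$ we can treat arbitrary azimuths $\phi_i$ of the
$\bq_i$. In complex notation (\ref{GH}) reduces to
$\Delta=\zb\,q_1^*q_2^*/l^{*2}-z\,q_1q_2/l^2$, which is the known real-photon
form \cite{BW,LZZ}. It gives
\begin{equation}
\rho=r_0\,\frac{\sin^2\theta\,\left(1-|\bn\cdot{\cal E}|^2/|{\cal E}|^2\right)}
{1-\sin^2\theta\cos^2(\phi_1+\phi_2-2\phi)},\qquad
r_0=\frac{|{\cal E}|^2\bq_1^2\bq_2^2M^2}{16e^4F(\bq_1^2)F(\bq_2^2)} .
\end{equation}
There are four zeros at $\theta=\pi/2$, on two orthogonal axes. Near each of
them the denominator is $\delta\theta^2+4\delta\phi^2$. For the transverse
vector (\ref{E}), the bracket in the numerator takes values $h$ and $1-h$ on
the two axes.

Hence, for $\lambda\gg r_0$, the four regions $\rho>\lambda$ cover the solid
angle $\pi r_0/\lambda$, whatever the proton azimuths. They contain the fraction
\begin{equation}
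\frac{3r_0}{8\lambda}\left[h^2+(1-h)^2\right]\ge\frac{3r_0}{16\lambda}
\label{fraction}
\end{equation}
of the diffractive events at the given $\bq_i$ and $M$. For
$|\bq_1|\ll|\bq_2|$ one has $r_0\simeq R$. The quantity that limits the purity
of an untagged sample thus limits only the size of a tagged one.

\subsubsection{A solvable model with absorption}

The bound (\ref{floor}) ignores cancellations in the integral. To see the
actual size of the effect, take zero pair rapidity and
\begin{equation}
F_1=\frac{F_2}{\kappa}=\frac{{\cal A}}{{\cal A}_0}=e^{-B_0\bq^2},\qquad
w=\frac{\sigma_{\rm tot}}{8\pi^2}\,e^{-B_{\rm el}\bk^2/2}.
\end{equation}
We work at leading power in transverse momenta over $M$. Then (\ref{loop})
becomes
\begin{equation}
\Delta=\frac{4u_y}{M^2}\left[\beta(v_x-u_x)\,\mathsf e_1
+\frac{2m}{M}P_x\,\mathsf e_2-\frac{4\beta m}{M}u_y\,\qj\right],
\end{equation}
where $\mathsf e_1=\beta\qk+(2m/M)\qi$ and $\mathsf e_2=(2m/M)\qk-\beta\qi$.

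After the factor $e^{-B_0(\bq_1^2+\bq_2^2)}$ is removed, the integral in
(\ref{abs}) is $\Gamma$ times an average with a normalized Gaussian weight
proportional to $e^{-\Lambda[(u_x-u_0)^2+u_y^2]}$. Here
\begin{gather}
\Lambda=\tfrac12B_{\rm el}+2B_0,\qquad
u_0=q_{1x}+\frac{B_0}{\Lambda}(q_{2x}-q_{1x}),\qquad v_0=P_x-u_0,\nonumber\\
\Gamma=\frac{\sigma_{\rm tot}}{8\pi\Lambda}\,e^{B_0^2(q_{2x}-q_{1x})^2/\Lambda}.
\end{gather}
Let $f(X)=(1-e^{-X})/2X$, $f_u=f(\Lambda u_0^2)$ and $f_v=f(\Lambda v_0^2)$.
Gauss's law in two dimensions gives
$\langle u_x/\bu^2\rangle=2\Lambda u_0f_u$. Integration by parts then gives
$\langle u_y^2/\bu^2\rangle=f_u$.

Since $P_x(v_x-u_x)=\bv^2-\bu^2$, the $\mathsf e_1$ term requires only the
averages of $\psi=u_y^2(1/\bu^2-1/\bv^2)$, $u_x\psi$ and $v_x\psi$. They are
\begin{equation}
I_0=f_u-f_v,\qquad I_u=u_0I_0+u_0f_u'+v_0f_v',\qquad I_v=P_xI_0-I_u ,
\end{equation}
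where the prime denotes $d/dX$. The odd part of $J_1J_2$ consists of four
orthogonal spin structures. Up to phases, their coefficients are $\chi u_y$
(twice), $\chi^2u_yu_x$ and $\chi^2u_yv_x$. The background is therefore
\begin{gather}
\overline{|{\cal M}^{\rm abs}_{\gamma\gamma}|^2}
=\frac{128s^2e^8}{M^4\bP^2}\,e^{-2B_0(\bq_1^2+\bq_2^2)}\,\Gamma^2
\left(\beta^2N_0+N_m\right),\nonumber\\
N_0=\chi^2\left[2I_0^2+\chi^2(I_u^2+I_v^2)\right],\qquad
N_m\le\frac{4m^2}{M^2}\left[\chi^2(U+V)+\frac{4UV}{\bP^2}\right].
\end{gather}
Here $U=1+\chi^2(u_0^2+1/\Lambda)$ and $V=1+\chi^2(v_0^2+1/\Lambda)$. The term
$N_m$ collects the $\mathsf e_2$ and $\qj$ components. Its bound follows from
$u_y^2/(\bu^2\bv^2)\le1/\bP^2$ and the Cauchy-Schwarz inequality.

The absorbed signal is at least as large as its spin-nonflip part, for which
\begin{equation}
{\cal E}_x={\cal A}_0\,e^{-B_0(\bq_1^2+\bq_2^2)}\,{\cal S},\qquad
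{\cal S}=\frac1{q_{1x}}+\frac1{q_{2x}}-2\Lambda\Gamma\,(u_0f_u+v_0f_v).
\end{equation}
Dividing by the untagged bound (\ref{ceiling}), and dropping $m^2/M^2$ in that
bound, we obtain
\begin{equation}
\frac{\rho}{R}\ge\frac{{\cal S}^2\,(1+\chi^2\bP^2)}{\Gamma^2\,(N_0+N_m)} .
\label{gain}
\end{equation}
The unknown normalization ${\cal A}_0$ has cancelled.

Table~\ref{tab} evaluates these closed formulas for
$\sigma_{\rm tot}=110$~mb, $B_{\rm el}=20$~GeV$^{-2}$ and $B_0=2$~GeV$^{-2}$.
The last value approximates the proton form factors and corresponds to the
diffractive slope of 4~GeV$^{-2}$ used in \cite{SSS}.

\begin{table}[h]
\caption{\label{tab}Mirror configurations with $q_{2x}=0.6$~GeV and $M=5$~GeV.
The last two columns are the lower bound (\ref{gain}). Power corrections in
$1/M$ are not included.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$q_{1x}$ [GeV]&$\Gamma$&${\cal S}$ [GeV$^{-1}$]&$N_0$ [GeV$^{-2}$]&
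$N_m(\mu)$ [GeV$^{-2}$]&$\rho/R$ $(e)$&$\rho/R$ $(\mu)$\\ \hline
0.05&0.875&18.6&0.221&$\le0.028$&2800&2500\\
0.10&0.862&8.37&0.181&$\le0.025$&750&660\\
0.20&0.840&3.17&0.100&$\le0.021$&220&180
\end{tabular}
\end{ruledtabular}
\end{table}

As an illustration take $\sigma(\gamma p\to\gamma^*p)=1$~nb, the order of the
spacelike cross section at this scale \cite{ZEUS}. Then $R$ lies between 0.03
and 0.04 in the three rows, so no lepton cut comes close to diffractive
dominance. At the mirror points the dimuon ratio $\rho$ is at least about 70,
20 and 7.

\subsubsection{Modulus and phase of the Compton amplitude}

Finally take collinear protons with $\bq_1$ small, so that the first term of
(\ref{E}) dominates and absorption is negligible away from the zero. By
(\ref{T}) and (\ref{epsH}) the cross section is proportional to
\begin{equation}
F|\Delta|^2+2gF_1\,{\rm Re}\,{\cal A}\;\,\Delta\cdot H+g^2|{\cal A}|^2|H|^2,
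\qquad |g|=\frac{\bq_2^2}{2e^2z\zb M^2},
\end{equation}
where $H=H(\bl)$, $g$ is real, and the dot is the scalar product of
quaternions. The value at the zero, divided by the known curvature of the first
term, gives $|{\cal A}|$ without a luminosity measurement.

The middle term is the charge-odd one. By the inequality of arithmetic and
geometric means, the charge asymmetry cannot exceed
\begin{equation}
\frac{F_1}{\sqrt F}\,\frac{|{\rm Re}\,{\cal A}|}{|{\cal A}|}.
\end{equation}
Equation~(\ref{linear}) shows that near the zero we can make $\Delta$ parallel
to $H$ and give it any small length. For small $r$, the maximum is therefore
attained at an angular distance of order $\sqrt r$ from the zero. The asymmetry
of \cite{BHP,BDP}, which elsewhere is proportional to the small ratio of
amplitudes, measures the phase directly there.

\section{Conclusions}

We have compared photon-pomeron and photon-photon production of exclusive
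dileptons analytically. If only the leptons are observed, their ratio is
limited at leading logarithmic accuracy by (\ref{ceiling}). Diffractive
dominance of the kind found in \cite{KS,PSW} then depends on the model.

With one proton tagged, we have found all zeros of the high-energy Born
amplitude of photon-photon fusion. They are given by (\ref{mirror}) for massive
leptons and by the eigenvectors of (\ref{matrix}) for massless ones. The mirror
zeros lie where the helicity-conserving diffractive signal is largest. They
also suppress the Born background from proton dissociation. Absorption fills
them only through lepton mass and proton spin flip, and the ratio still obeys
(\ref{lower}).

The selection rule (\ref{rule}) is exact. The quantitative absorption results
assume a spin-independent single-channel kernel, and Table~\ref{tab} assumes
Gaussian form factors as well. We have not calculated three-photon fusion,
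whose amplitude is of relative order $\alpha$, or hard photon radiation. These
effects and the $O(x_i^2)$ terms ultimately limit the purity.

We have not studied experimental feasibility. By (\ref{fraction}), a ratio
$\lambda$ is reached for a fraction of order $R/\lambda$ of the signal. It
requires the azimuth of the softer photon to be known to about
$\sqrt{R/\lambda}$, and protons to be tagged at very small energy loss. A
detector-level study is the next step.

\end{document}
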